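# Exact asymptotics and extremal functions for Trudinger–Moser–Adams inequalities of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Lu and Zhang determined, up to unspecified constants, how the subcritical Trudinger–Moser–Adams suprema of orders one and two blow up at the critical exponent. We find the exact leading term for every real order and every singular weight $|x|^{-\beta}$, and show that the limit is approached strictly from above. It follows that the critical inequality on $\mathbb R^N$ has an extremal in all cases except the unweighted Hilbert case. That exception is genuine in high dimensions. The same proof gives extremals for Adams' inequality of every order on bounded Lipschitz domains.

## 1. Introduction

Let $0<s<N$, $p=N/s$, $q=p/(p-1)$ and $0\le\beta<N$. Let $D$ be one of the operators
$$(-\Delta)^{s/2}\quad\text{(scalar case)},\qquad \nabla(-\Delta)^{(s-1)/2},\ s\ge1\quad\text{(vector case)}.$$
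Up to sign, these include Adams' operators $\nabla^m$ for all $m<N$. Let $I_a$ be the Riesz kernel with symbol $|\xi|^{-a}$. Let $K$ be the homogeneous kernel with symbol $|\xi|^{-s}$, respectively $i\xi|\xi|^{-s-1}$. Then $D^*K=\delta_0$ and $|K(x)|=c|x|^{s-N}$. Put
$$\kappa=\int_{S^{N-1}}|K|^q,\quad \alpha_0=\frac N\kappa,\quad \sigma=1-\frac\beta N,\quad \gamma=\sigma\alpha_0,\quad \nu=\gamma\kappa=N-\beta .$$
Thus $\alpha_0$ is the sharp Moser–Adams exponent. With $d\mu=|x|^{-\beta}dx$, $j_0=\lceil p-1\rceil$ and $\phi(t)=\sum_{j\ge j_0}t^j/j!$, define on the Bessel potential space $H^{s,p}(\mathbb R^N)$
$$F(u)=\int\phi(\gamma|u|^q)\,d\mu,\qquad A_{a,b}=\sup_{\|Du\|_p^a+\|u\|_p^b\le1}F(u),$$
$$AT(\alpha)=\sup_{\|Du\|_p\le1}\ \|u\|_p^{-p\sigma}\int\phi(\sigma\alpha|u|^q)\,d\mu .$$

### Previous results

For $D=\nabla$ and $D=\Delta$, Lam, Lu and Zhang [LLZ] proved that
$$c\le\big(1-(\alpha/\alpha_0)^{p-1}\big)^\sigma AT(\alpha)\le C\qquad(\alpha\uparrow\alpha_0),$$
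and expressed $A_{a,b}$ as a weighted supremum of $AT$. Fontana and Morpurgo [FM] proved the critical inequality, and the unweighted two-sided bound, in all orders. Qin [Q] proved exact-growth inequalities in all orders. None of these results identifies the constant.

On $\mathbb R^N$, concentration levels and extremals are known for $D=\nabla$ [LR, I, LY, N]. For $p=2$ there are the results of [MM] in dimension one and the threshold theorems of [CLZ] for perturbed functionals.

On bounded domains, extremals in $W_0^{m,N/m}$ are known for $m=1$ [CC, Fl, L, CNR] and for $N=2m$, $\beta=0$ [LuY, DM]. The case $N=4$, $m=2$, $\beta>0$ was settled recently [WZ]. See also [MM] for intervals, and [OM] for second order Navier conditions on balls of large dimension. To my knowledge, the case $m\ge2$, $N\ne2m$, recorded as open in [LLZ], has remained open.

### New results

Call a family of probability densities on $\mathbb R^N$ *bounded* if there are $M\geq 1$ and $\delta_1>0$ such that every member satisfies
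$$\|\rho\|_{1+\delta_1}\le M,\qquad \rho(x)\le M|x|^{-N-\delta_1}\quad(|x|\ge M).$$
Let $\mathcal P$ be the set of radial nonincreasing probability densities satisfying these conditions for some $M,\delta_1$. Write $\rho_{x,r}(y)=r^{-N}\rho((y-x)/r)$ and
$$\mathcal E(\rho)=\lim_{S\to\infty}\Big(\int_{B_S}|K*\rho|^q-\kappa\log S\Big),\qquad H(\rho)=\int\rho\log(\rho|x|^\beta),\qquad J=\gamma\mathcal E-H .$$
Let $\|\cdot\|_*$ be the norm dual to $(\|Du\|_p^p+\|u\|_p^p)^{1/p}$. Lemma 4 shows that
$$\mathcal R=\lim_{r\to0}\big(\|\rho_{0,r}\|_*^q-\kappa\log(1/r)\big)-\mathcal E(\rho)$$
exists and is independent of $\rho\in\mathcal P$. It is a nonlinear Robin constant.

**Theorem 1.** The functional $J$ attains its maximum on $\mathcal P$. Set $\Lambda=\exp(\gamma\mathcal R+\max_{\mathcal P}J)$ and $\varepsilon=1-(\alpha/\alpha_0)^{p-1}$. Then
$$\lim_{\alpha\uparrow\alpha_0}\varepsilon^\sigma AT(\alpha)=\Lambda .$$
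Moreover, there is $c>0$ such that for all small $\varepsilon>0$,
$$\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^\sigma AT(\alpha)\ge\Lambda+c\,\varepsilon^{j_0/(p-1)}.\tag{1.1}$$
If $p=2$ and $\beta=0$, then $\Lambda=|S^N|\exp\big(\frac N2\sum_{k=1}^{N-1}\frac1k-N\gamma_E\big)$, where $\gamma_E$ is Euler's constant.

**Theorem 2.** (a) Let $a>0$ and $0<b\le p$. If $b=p$, assume $a\le p$. If $\beta=0$ and $p$ is an integer, assume $a>q$. Then $A_{a,b}$ is attained. In particular, $A_{p,p}$ is attained whenever $(p,\beta)\ne(2,0)$.

(b) If $(p,\beta)=(2,0)$ and $N$ is sufficiently large, then $A_{2,2}=\alpha_0$, and it is not attained.

**Theorem 3.** Let $\Omega$ be a bounded Lipschitz domain and let $X$ be the closure of $C_c^\infty(\Omega)$ in $H^{s,p}(\mathbb R^N)$. Then
$$\sup\Big\{\int_\Omega e^{\gamma|u|^q}d\mu:\ u\in X,\ \|Du\|_{L^p(\mathbb R^N)}\le1\Big\}$$
is attained. In particular, Adams' inequality on $W_0^{m,N/m}(\Omega)$ has an extremal for every $m<N$.

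Theorems 2(a) and 3 contain known cases listed above. Their main new range is $p\ne2$, $D\neq\nabla$. In general $\Lambda$ is given variationally, and no closed form is claimed.

The comparison with a concentration level follows Carleson and Chang [CC]. Lemma 2 is a geometric form of the Adams–Garsia lemma [A], and the entropy duality is that of [CL, B2]. Duality is also used for the first order problem in [LS], and [WZ] work without an explicit profile. The main new tools here are the deficit of Section 2 and the expansion of the dual norm, with a power rate, in Lemma 4. They make it unnecessary to classify blow-up profiles.

**Conventions.** Sections 2–5 treat two settings together:

- $\Omega=\mathbb R^N$, $X=H^{s,p}$ and $\|u\|^p=\|Du\|_p^p+\|u\|_p^p$;
- $\Omega$ and $X$ as in Theorem 3, and $\|u\|=\|Du\|_p$.

In both, $\|\cdot\|_*$ is the norm of $X^*$. Positive constants $C,c,\delta$ may change from line to line. Powers of $\log(1/r)$ are absorbed into $r^\delta$. The symmetric decreasing rearrangement of $f$ is $f^\#$.

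## 2. The deficit

Fix a radial Schwartz function $\eta$ with $\hat\eta\in C_c^\infty$ equal to $1$ near $0$, and set $P=K-K*\eta$. Then $P-K$ is bounded. The kernel $P$ is smooth off the origin and decreases rapidly at infinity with all its derivatives. Since $D^*P+\eta=\delta_0$,
$$u(x)=\int P(y-x)\cdot Du(y)\,dy+\eta*u(x)\quad\text{a.e.}\tag{2.1}$$

Let $Y(a,b)=|a|^p/p+|b|^q/q-a\cdot b\ge0$. Young's inequality gives
$$|a|^p\le C(Y(a,b)+|b|^q),\qquad |b|^q\le C(Y(a,b)+|a|^p).\tag{2.2}$$
For $\ell\ge1$ let $K_{x,\ell}(y)=K(y-x)1_{\{e^{-\ell}<|y-x|<1\}}$, so that $\|K_{x,\ell}\|_q^q=\kappa\ell$. For $\|u\|\le1$ define
$$w=(\kappa\ell)^{1/p}u,\qquad d=d(u;x,\ell)=\kappa\ell-\int K_{x,\ell}\cdot Dw\ge0 .$$
Then
$$\int Y(Dw,K_{x,\ell})\le d,\qquad \|w\|_p^p\le C(1+d).\tag{2.3}$$
The first inequality follows by expanding $Y$, and so does the second when $\Omega=\mathbb R^N$.

For bounded $\Omega$, take a probability density $\omega\in C_c^\infty(\mathbb R^N\setminus\overline\Omega)$. Then $w(z)=\int(K(y-z)-K*\omega(y))\cdot Dw(y)\,dy$. Hence $|w|\le Ck_0*|Dw|$ on $\Omega$, where $k_0(z)=|z|^{s-N}(1+|z|)^{-1}$. As $k_0\in L^1+L^q$, this convolution maps $L^p$ to $L^p(\Omega)$. In particular $\|u\|_p\le C\|u\|$. By (2.2), $|Dw|\le CY^{1/p}+C|y-x|^{-s}1_{B(x,1)}$. Convolving the last term with $k_0$ produces only a logarithmic singularity, and (2.3) follows.

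Call $k$ *negligible at* $(x,\ell)$ if $\|k\|_q+\int|k||K_{x,\ell}|^{q-1}\le C$. Note that $|K|^{q-1}=c|y|^{-s}$. By (2.2) and (2.3), a negligible $k$ satisfies
$$\int|k||Dw|\le C(1+d^{1/p}).\tag{2.4}$$
If $d=d(\pm u;x,\ell)$ and $d'=d(\pm u;x',\ell')$, with any choice of signs, the two inequalities (2.2) give, for every measurable set $A$,
$$\int_A|K_{x',\ell'}|^q\le Cd'+C\frac{\ell'}{\ell}\Big(d+\int_A|K_{x,\ell}|^q\Big).\tag{2.5}$$

**Lemma 1.** Let $\|u\|\le1$, $\ell\ge1$ and $t>0$. Suppose that $u\ge(\kappa t)^{1/q}$ on a set $E$ with $|E|\ge\frac12e^{-N\ell}$. Then $t\le\ell+C$, and some $x\in E$ satisfies $d(u;x,\ell)\le C(1+|\ell-t|)$.

*Proof.* Put $r=e^{-\ell}$ and
$$k_1(y)=|E|^{-1}\int_E|y-x|^{s-N}1_{\{|y-x|\le r\}}\,dx.$$
Then $k_1\le Cr^{s-N}$ and $\int k_1\le Cr^s$. So $k_1$ is negligible at $(x,\ell)$ for every $x$. By averaging over $E$, choose $x\in E$ at which (2.1) holds and
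$$\int_{B(x,r)}|y-x|^{s-N}|Dw|\,dy\le\int k_1|Dw| .$$
Outside $B(x,r)$, the function $P(\cdot-x)-K_{x,\ell}$ is bounded and rapidly decreasing, hence negligible. By (2.1), (2.3) and (2.4),
$$\kappa\ell^{1/p}t^{1/q}\le w(x)\le\kappa\ell-d+C(1+d^{1/p})\le\kappa\ell-d/2+C .$$
Both claims follow. ∎

Set $m_u(t)=e^{Nt}|\{|u|^q>\kappa t\}|$. Fix an integer $t_0\geq1$ such that $|\{|u|^q>\kappa t_0\}|\le e^{-N}$ whenever $\|u\|\le1$.

**Lemma 2.** For $\|u\|\le1$ and $t,t'\ge t_0$,
$$\min(m_u(t),m_u(t'))\le Ce^{-\delta\min(t,\,t',\,|t-t'|)}.\tag{2.6}$$
For every set $I$ of integers $j\ge t_0$,
$$\sum_{j\in I}\int_{\{j<|u|^q/\kappa\le j+1\}}e^{\gamma|u|^q}d\mu\le C\sup_{j\in I}m_u(j)^{\sigma/2}.\tag{2.7}$$

*Proof.* We may assume both level sets have positive measure. Write their measures as $e^{-N\ell}$ and $e^{-N\ell'}$, with $\ell\le\ell'$. Put $\lambda=1+\max(|\ell-t|,|\ell'-t'|)$.

Lemma 1, applied to $u$ or $-u$, gives $\ell-t\ge-C$ and $\ell'-t'\ge-C$. So the left side of (2.6) is at most $Ce^{-N\lambda}$. Lemma 1 also gives points $x,x'$ with deficits at most $C\lambda$. Taking $A=B(x',e^{-\ell})$ in (2.5) yields
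$$\ell'-\ell\le C\lambda\,\ell'/\ell=C\lambda+C\lambda(\ell'-\ell)/\ell .$$
Thus $\ell\le2C\lambda$ or $\ell'-\ell\le2C\lambda$. Hence $\min(t,t',|t-t'|)\le C\lambda$, which proves (2.6).

By (2.6), $m_u\le C$, and for each integer $k\geq1$ at most $2k$ integers $j\geq t_0$ satisfy $m_u(j)>Ce^{-\delta k}$. Therefore $\sum_{j\geq t_0}m_u(j)^{\sigma/2}\le C$. Since $\mu(A)\le C|A|^\sigma$, the $j$-th term in (2.7) is at most $Cm_u(j)^\sigma$. ∎

Since $qj_0\ge p$, we also have
$$\int_{\{|u|\le T\}}\phi(\gamma|u|^q)\,d\mu\le C_T\int\min(1,|u|^p)\,d\mu.\tag{2.8}$$
The right side is bounded for $\|u\|\le1$ and tends to zero with $\|u\|_p$. In particular, $F$ is bounded on the unit ball of $X$.

Call a sequence in the unit ball *peaked* if, along a subsequence, $m_{u_n}(t_n)\ge c>0$ for some $t_n\to\infty$. Along that subsequence, after changing signs, Lemma 1 and (2.3) give $x_n\in\Omega$ and $L_n=t_n+O(1)$ with
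$$d(u_n;x_n,L_n)\le C,\qquad\|u_n\|_p\to0.\tag{2.9}$$
If the sequence is not peaked, (2.7) gives
$$\lim_{T\to\infty}\limsup_{n}\int_{\{|u_n|>T\}}e^{\gamma|u_n|^q}d\mu=0.\tag{2.10}$$

## 3. The dual norm of a concentrated density

**Lemma 3.** The following hold uniformly on a bounded family.

(a) We have $\|K*\rho\|_{L^q(B_{2M})}\le C$, and $|K*\rho-K|\le C|y|^{s-N-\delta}$ for $|y|\ge2M$. For $S\ge1$,
$$\int_{B_S}|K*\rho|^q=\kappa\log S+\mathcal E(\rho)+O(S^{-\delta}),\qquad|\mathcal E(\rho)-\mathcal E(\rho')|\le C\|\rho-\rho'\|_1^\delta.\tag{3.1}$$

(b) Let $t=e^{-\ell}$ with $\ell\geq1$, and let $\rho_{x,t}$ be supported in $B(x,1/2)$. Then $P*\rho_{x,t}-K_{x,\ell}$ is negligible at $(x,\ell)$. If also $\rho\le C$, it is negligible at $(x,L)$, uniformly in $L\ge\ell$.

*Proof.* (a) The kernel $K$ is in $L^a(B_1)$ for $a<q$ and is bounded outside $B_1$. So for $1<b\le q$,
$$\|K*f\|_{L^q(B_S)}\le C\|f\|_b+CS^{N/q}\|f\|_1.\tag{3.2}$$
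This gives the local bound.

For the pointwise bound, split $\int(K(y-z)-K(y))\rho(z)\,dz$ at $|z|=|y|/2$. On the inner part use $|K(y-z)-K(y)|\le C|y|^{s-N}(|z|/|y|)^\delta$, with $\delta<\min(1,\delta_1)$. On the outer part use the decay of $\rho$. The first formula in (3.1) follows.

For the second, apply (3.2) to $\rho-\rho'$ and interpolate $L^b$ between $L^1$ and $L^{1+\delta_1}$. Then take $S$ to be a small negative power of $\|\rho-\rho'\|_1$.

(b) By (a), the difference is bounded in $L^q(B(x,2Mt))$, and it is $O(t^{s-N})$ there if $\rho\le C$. On the rest of $B(x,1)$ it is $O(1+t^\delta|y-x|^{s-N-\delta})$. Outside $B(x,1)$ it decreases rapidly. These bounds give both assertions. ∎

We record a consequence. Suppose $d(u;x,L)\le C$ and $w=(\kappa L)^{1/p}u$. Let $\omega\le C$ be a probability density supported in $B_2$. Then
$$\int\omega_{x,t}\,w\ge\frac\kappa q\log\frac1t-C\qquad(e^{-L}\le t\le1/4).\tag{3.3}$$
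Indeed, by (2.1), (2.3), (2.4) and Lemma 3(b), the left side equals $\int K_{x,\log(1/t)}\cdot Dw+O(1)$. Now use $a\cdot b\ge|b|^q/q-Y(a,b)$ and (2.3).

Say that $(g,h)\in L^q\times L^q$ *represents* $\varrho$ if $\int\varrho u=\int(g\cdot Du+hu)$ for all $u\in X$. For bounded $\Omega$ we require $h=0$. By the Hahn–Banach theorem there is an *optimal* pair, with $\|g\|_q^q+\|h\|_q^q=\|\varrho\|_*^q$. The dual norm is attained at some $u\in X$. Equality in Hölder's inequality then shows that $|g|^{q-2}g$ is a multiple of $Du$.

**Lemma 4.** Fix a bounded family and a compact set $Q\subset\Omega$. Let $\rho\in\mathcal P$ belong to the family, let $x\in Q$, and let $r=e^{-L}$ be small. Let $(g,h)$ be optimal for $\rho_{x,r}$. The following hold uniformly.

(i) $\|g-K*\rho_{x,r}\|_{L^q(B(x,r^{1/4}))}\le Cr^\delta$.

(ii) Let $\rho'$ be any member of the family, not necessarily radial, and let $r,r'\in[\tau^2,\tau]$. Put $g'=g+K*(\rho'_{x,r'}-\rho_{x,r})$. Then $(g',h)$ represents $\rho'_{x,r'}$, and
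$$\|g'\|_q^q-\|g\|_q^q=\kappa\log(r/r')+\mathcal E(\rho')-\mathcal E(\rho)+O(\tau^\delta).$$

(iii) There is a continuous function $\mathcal R$ on $\Omega$, independent of $\rho$ and constant if $\Omega=\mathbb R^N$, such that
$$\|\rho_{x,r}\|_*^q=\kappa L+\mathcal R(x)+\mathcal E(\rho)+O(r^\delta).$$

*Proof.* Center all balls at $x$. Write $\varrho=\rho_{x,r}$ and $G=K*\varrho$. For a fixed smooth probability bump $\omega$ centered at $x$, we have $\varrho=D^*(K*(\varrho-\omega))+\omega$. By Lemma 3(a), $\varrho$ therefore has norm at most $CL^{1/q}$ in $(H^{s,p}(\mathbb R^N))^*$. Hence $\|g\|_q^q+\|h\|_q^q\le CL$.

(i) The distribution $\Xi=D^*g+h-\varrho$ vanishes in $\Omega$ and has norm at most $CL^{1/q}$ in $(H^{s,p}(\mathbb R^N))^*$. Let $\Pi$ be the identity in the scalar case, and the $L^q$-bounded Helmholtz projection onto gradients in the vector case. Comparing symbols gives $P*D^*g=\Pi g-\eta*\Pi g$. Therefore
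$$e:=\Pi g-G=(P-K)*\varrho+\eta*\Pi g+P*\Xi-P*h .$$
Near $Q$ the first three terms are bounded by $CL^{1/q}$. For the third, this uses the smoothness and decay of $P$ off the origin. The last term has norm at most $CL^{1/q}$ in some $L^b$ with $b>q$, because $P\in L^a$ for $1\le a<q$. Thus, for a fixed small $t_1$,
$$\|e\|_{L^q(B_t)}\le CL^{1/q}t^\delta\qquad(t\le2t_1).\tag{3.4}$$
This proves (i) in the scalar case.

In the vector case we use Widman's hole-filling argument. The field $|g|^{q-2}g$ is a gradient, and so is the radial field $|G|^{q-2}G$. Write their difference as $\nabla z$, so that $\|\nabla z\|_{L^p(B_1)}^p\le CL$. Put
$$\Theta=(g-G)\cdot\nabla z\ge0,\qquad\Psi(t)=\int_{B_t}\Theta .$$
Then $\Psi(2t_1)\le CL$.

Let $r^{1/4}\le t\le t_1$ and $A=B_{2t}\setminus B_t$. Lemma 3(a) gives $|G|^{q-1}\asymp t^{-s}$ on $A$. Set $\Phi(\xi)=(t^{-s}+\xi)^{p-2}\xi^2$. The standard inequalities for the map $a\mapsto|a|^{p-2}a$ give, on $A$,
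$$\Theta\asymp\Phi(|\nabla z|),\qquad|g-G|\le C\,\Phi(|\nabla z|)/|\nabla z| .$$
The function $\Phi(\xi)/\xi$ is increasing, so $\zeta\,\Phi(\xi)/\xi\le\Phi(\xi)+\Phi(\zeta)$.

If $\bar z$ is the mean of $z$ on $A$, then
$$\int_A\Phi(|z-\bar z|/t)\le C\int_A\Phi(|\nabla z|).$$
This follows from $|z(y)-\bar z|\le C\int_A|y-y'|^{1-N}|\nabla z(y')|\,dy'$ and Jensen's inequality, since $\Phi$ is uniformly comparable to the convex doubling function $\int_0^\xi\Phi(\zeta)\,d\zeta/\zeta$.

Test the equation $\operatorname{div}(g-G-e)=0$ with $\chi(z-\bar z)$, where $\chi$ is a cutoff between $B_t$ and $B_{2t}$. The preceding inequalities, (3.4) and Poincaré's inequality give
$$\Psi(t)\le C(\Psi(2t)-\Psi(t))+CLt^\delta .$$
Thus $\Psi(t)\le\vartheta\Psi(2t)+CLt^\delta$ with a fixed $\vartheta<1$. Iteration gives $\Psi(r^{1/4})\le Cr^\delta$. Finally, $\Theta\ge c(|g|+|G|)^{q-2}|g-G|^2$. This gives (i), directly if $q\ge2$ and by Hölder's inequality if $q<2$.

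(ii) The representation follows from $D^*K=\delta_0$. By Lemma 3(a), $g'-g$ has $L^q$ norm $O(\tau^\delta)$ outside $B_{\sqrt\tau}$. Since $\sqrt\tau\le r^{1/4}$, part (i) shows that in $L^q(B_{\sqrt\tau})$ the fields $g$ and $g'$ differ from $K*\rho_{x,r}$ and $K*\rho'_{x,r'}$ by $O(\tau^\delta)$. Rescale and apply (3.1).

(iii) Put $R(\rho,r)=\|\rho_{x,r}\|_*^q-\kappa\log(1/r)-\mathcal E(\rho)$. For $\rho,\rho'\in\mathcal P$, using (ii) in both directions gives
$$|R(\rho,r)-R(\rho',r')|\le C\tau^\delta\qquad(r,r'\in[\tau^2,\tau]).$$
Summing along $r,r^2,r^4,\dots$ proves convergence at the stated rate to a limit independent of $\rho$. The limit is continuous in $x$, being a locally uniform limit of continuous functions. ∎

## 4. Test functions

**Proposition 5.** Let $\rho\in\mathcal P$ and $x\in\Omega$, with $x=0$ if $\beta>0$. For small $r=e^{-L}$ there are $u_r\in X$, depending continuously on $r$, such that
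$$\|u_r\|=1,\qquad\|u_r\|_p^p\le C/L,\qquad F(u_r)\ge e^{\gamma\mathcal R(x)+J(\rho)}+cL^{-j_0/(p-1)}.$$

*Proof.* Let $\tilde\rho$ be the normalized restriction of $\rho$ to $B_{1/\sqrt r}$. These densities form a bounded family. By (3.1) and the decay of $\rho$, we have $J(\tilde\rho)=J(\rho)+O(r^\delta)$.

Put $\varrho=\tilde\rho_{x,r}$. It is supported in $B=B(x,\sqrt r)$, and $H(\varrho)=H(\tilde\rho)+\nu L$. Let $u_r$ be the unit vector with $\int\varrho u_r=\|\varrho\|_*$. The density $\varrho$ depends continuously on $r$ in $L^b\subset X^*$ for $b>1$ close to $1$. Since $X$ is uniformly convex, $u_r$ is unique and continuous in $r$.

Jensen's inequality, used twice, and Lemma 4(iii) give
$$\int_Be^{\gamma|u_r|^q}d\mu\ge\exp\Big(\gamma\int\varrho|u_r|^q-H(\varrho)\Big)\ge\exp\big(\gamma\|\varrho\|_*^q-H(\varrho)\big)\ge e^{\gamma\mathcal R(x)+J(\rho)}-Cr^\delta .$$
Replacing the exponential by $\phi$ on $B$ costs only $O(r^\delta)$, by the Hölder and Sobolev inequalities.

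Let $w=(\kappa L)^{1/p}u_r$ and $d=d(u_r;x,L)$. By Lemma 4(iii), (2.1) and Lemma 3(b),
$$\kappa L-C\le\int\varrho w\le\kappa L-d+C(1+d^{1/p}).$$
So $d\le C$, and (2.3) gives $\|u_r\|_p^p\le C/L$.

By (3.3), there is a fixed $t>0$ such that the mean of $w$ on $B(x,2t)\setminus B(x,t)$ is at least $1$. For small $r$ this annulus is disjoint from $B$. It contributes at least $cL^{-qj_0/p}=cL^{-j_0/(p-1)}$ to $F(u_r)$, and this dominates $Cr^\delta$. ∎

## 5. The matching upper bound

**Proposition 6.** Suppose $\|u_n\|\le1$, $\|u_n\|_p\to0$ and $F(u_n)\to Z>0$. Then there are $\rho\in\mathcal P$ and $x_0\in\Omega$, with $x_0=0$ if $\beta>0$, such that
$$\log Z\le\gamma\mathcal R(x_0)+J(\rho).$$

*Proof.* **Step 1: a single height.** By (2.8) and (2.10), the sequence is peaked. Pass to a subsequence satisfying (2.9). Put $r_n=e^{-L_n}$ and $w_n=(\kappa L_n)^{1/p}u_n$. By (2.6), with some $\delta<N$,
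$$m_{u_n}(t)\le Ce^{-\delta\min(t,\,L_n,\,|t-L_n|)}\qquad(t\ge t_0).\tag{5.1}$$
Fix $0<\zeta<Z/2$ and let $E_n=\{L_n-T<|u_n|^q/\kappa<L_n+T\}$. By (2.7), (2.8) and (5.1), we can fix $T$ so that $\int_{E_n}e^{\gamma|u_n|^q}d\mu\ge Z-\zeta/2$ for large $n$.

**Step 2: a single ball.** Fix $\tau\in(0,1)$. Suppose $E'\subset E_n$ has measure at least $\tau r_n^N$ and $u_n$ has constant sign $\pm$ on $E'$. Lemma 1 gives $x'\in E'$ with
$$d(\pm u_n;x',\ell')\le C(T,\tau),\qquad\ell'=L_n+N^{-1}\log(1/\tau).$$
Apply (2.5) with $(x,\ell)=(x_n,L_n)$ and $A=B(x',|x'-x_n|/2)$. Its right side is bounded. So $|x'-x_n|<Rr_n$ for large $n$, where $R=R(T,\tau)$.

It follows that $\|K_{x',\ell'}-K_{x_n,L_n}\|_q$ is bounded. Both $\int K_{x_n,L_n}\cdot Du_n$ and $\pm\int K_{x',\ell'}\cdot Du_n$ tend to $+\infty$, so the sign is $+$. Consequently the set
$$A_n=E_n\cap\{u_n>0\}\cap B(x_n,Rr_n)$$
satisfies $|E_n\setminus A_n|\le2\tau r_n^N$. The discarded set contributes at most $Ce^{\nu T}\tau^\sigma$ to the integral. Choosing $\tau$ small, we get
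$$Z_n:=\int_{A_n}e^{\gamma u_n^q}d\mu\ge Z-\zeta .$$

**Step 3: location of the ball.** If $\beta>0$, then $Z/2\le e^{\nu T}\int_{B_R}|y+x_n/r_n|^{-\beta}dy$, so $x_n\to0$. If $\beta=0$ and $\Omega=\mathbb R^N$, translate so that $x_n=0$. In all cases we may thus assume $x_n\to x_0\in\overline\Omega$.

Suppose $x_0\in\partial\Omega$. Since $\Omega$ is Lipschitz, for each small $t$ and all large $n$ the set $B(x_n,2t)\setminus\overline\Omega$ contains a ball of radius $ct$. Apply (3.3) to the uniform density on that ball, where $w_n=0$. This gives $\log(1/t)\le C$ with $C$ independent of $t$, which is absurd. Hence $x_0\in\Omega$.

**Step 4: the profiles.** Define the probability density $\varrho_n=Z_n^{-1}e^{\gamma u_n^q}1_{A_n}|x|^{-\beta}$ and write $\varrho_n=(\rho_n)_{x_n,r_n}$. Then
$$\rho_n(y)=Z_n^{-1}k_n(y)\,|y+x_n/r_n|^{-\beta},\qquad k_n(y)=r_n^\nu\,(e^{\gamma u_n^q}1_{A_n})(x_n+r_ny).$$
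For fixed $\zeta$, the densities $\rho_n$ and $\rho_n^\#$ form a bounded family, because $k_n\le e^{\nu T}1_{B_R}$.

For large $n$, (5.1) gives
$$|\{k_n>e^{\nu t}\}|\le Ce^{-Nt-\delta|t|}$$
for $|t|\le T$, and hence for all real $t$. Here $C$ and $\delta$ do not depend on $\zeta$. Thus $k_n^\#(y)\le C|y|^{-\nu N/(N\pm\delta)}$ for both signs. Using $(fg)^\#(y)\le f^\#(2^{-1/N}y)\,g^\#(2^{-1/N}y)$, we obtain
$$\rho_n^\#(y)\le C_2|y|^{-N}\min(|y|,|y|^{-1})^{\delta_2},\tag{5.2}$$
with $C_2,\delta_2>0$ independent of $\zeta$.

Let $\mathcal C\subset\mathcal P$ consist of the radial nonincreasing probability densities obeying (5.2). It is compact in $L^1$ by Helly's theorem. The functional $J$ is continuous on $\mathcal C$ by (3.1) and dominated convergence. Let $\rho$ maximize $J$ on $\mathcal C$.

Rearrangement does not increase $H$. Therefore
$$\log Z_n=\gamma\int\varrho_nu_n^q-H(\varrho_n)\le\gamma\int\varrho_nu_n^q-\nu L_n-H(\rho_n^\#).$$
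It now suffices to prove, for fixed $\zeta$, that
$$\int\varrho_nu_n^q\le\kappa L_n+\mathcal R(x_0)+\mathcal E(\rho_n^\#)+o(1).\tag{5.3}$$
Indeed, this gives $\log(Z-\zeta)\le\gamma\mathcal R(x_0)+J(\rho)$, and we let $\zeta\to0$.

**Step 5: proof of (5.3).** On $A_n$ we have $u_n^q=\kappa L_n+O(1)$. Taylor's formula gives $u_n^q/q=w_n-\kappa L_n/p+O(1/L_n)$ there. Hence
$$\frac1q\int\varrho_nu_n^q\le\int\varrho_nw_n-\frac1p\|w_n\|^p+o(1).$$
Apply Lemma 4(ii) to the pair $\rho_n^\#,\rho_n$, with $r=r'=r_n$. It gives a representation $(g_n',h_n)$ of $\varrho_n$. By Young's inequality and Lemma 4(iii),
$$\frac1q\int\varrho_nu_n^q\le\frac1q\big(\kappa L_n+\mathcal R(x_0)+\mathcal E(\rho_n)\big)-\int Y(Dw_n,g_n')+o(1).$$

Let $f_n(y)=r_n^s(Dw_n)(x_n+r_ny)$. By (2.2) and (2.3), $f_n$ is bounded in $L^p_{\rm loc}$. Fix a large integer $k$. By (2.3), for large $n$ there is $S=S_n\in\{2^{k+1},\dots,2^{2k}\}$ such that
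$$\int_{B_S\setminus B_{S/2}}Y(f_n,K)\le C/k.\tag{5.4}$$
Restrict the integral of $Y(Dw_n,g'_n)$ to $B(x_n,Sr_n)$. By Lemma 4(i), replacing $g'_n$ there by $K*\varrho_n$ costs $o(1)$. Rescaling and using (3.1), we get
$$\frac1q\int\varrho_nu_n^q\le\frac{\kappa L_n+\mathcal R(x_0)-\kappa\log S}{q}+W_n+O(2^{-k\delta})+o(1),\tag{5.5}$$
where
$$W_n=\int_{B_S}\Big(f_n\cdot(K*\rho_n)-\frac{|f_n|^p}p\Big).$$
We claim that
$$W_n\le\frac1q\int_{B_S}|K*\rho_n^\#|^q+o_k(1),\tag{5.6}$$
where $o_k(1)\to0$ as $k\to\infty$, uniformly for large $n$. In the scalar case this follows from the Riesz rearrangement inequality and Young's inequality.

In the vector case, $f_n=\nabla v_n$ for some $v_n$. On $A=B_S\setminus B_{S/2}$, write $|K|^{q-2}K=\nabla v_0$, with $v_0$ radial and zero on $\partial B_S$. The standard convexity estimate
$$Y(a,b)\ge c(|a|+|b|^{q-1})^{p-2}\,\big|a-|b|^{q-2}b\big|^2$$
and (5.4) give $\|\nabla(v_n-v_0)\|_{L^p(A)}=o_k(1)$.

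Normalize $v_n$ so that $v_n-v_0$ has mean zero on $A$. Let $v=\chi v_n+(1-\chi)v_0\in W_0^{1,p}(B_S)$, where $\chi$ is a cutoff between $B_{S/2}$ and $B_S$. By Poincaré's inequality, $\nabla v-f_n$ is $o_k(1)$ in $L^p(A)$, and it vanishes on $B_{S/2}$. The norms $\|f_n\|_{L^p(A)}$ and $\|K*\rho_n\|_{L^q(A)}$ are bounded independently of $k$. So replacing $f_n$ by $\nabla v$ changes $W_n$ by $o_k(1)$.

Since $-\operatorname{div}K=I_{s-1}$, with $I_0=\delta_0$, the Riesz inequality (Hardy–Littlewood if $s=1$) gives
$$\int\nabla v\cdot(K*\rho_n)=\int v\,(I_{s-1}*\rho_n)\le\int v^\#(I_{s-1}*\rho_n^\#)=\int\nabla v^\#\cdot(K*\rho_n^\#).$$
The Pólya–Szegő and Young inequalities now prove (5.6).

Insert (5.6) into (5.5) and use (3.1) for $\rho_n^\#$. Letting $n\to\infty$ and then $k\to\infty$ proves (5.3). ∎

## 6. Proofs of Theorems 1 and 3

**Proof of Theorem 3.** The supremum is finite by Lemma 2. Take a maximizing sequence that converges to some $u$ weakly, almost everywhere, and in every $L^b(\Omega)$ with $b<\infty$. If the sequence is not peaked, (2.10) shows that $u$ is a maximizer.

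Otherwise $u=0$ by (2.9). The supremum then equals $\mu(\Omega)+Z$, where $Z=\lim F(u_n)>0$. Propositions 6 and 5 give $v$ with $\|v\|=1$ and $F(v)>Z$. Since $\int_\Omega e^{\gamma|v|^q}d\mu\ge\mu(\Omega)+F(v)$, this is a contradiction. ∎

From now on $\Omega=\mathbb R^N$. Put
$$\Sigma(\theta)=\sup_{\|Du\|_p^p\le\theta}\frac{F(u)}{\|u\|_p^{p\sigma}}=\theta^{-\sigma}AT(\alpha_0\theta^{1/(p-1)}).$$
Both the quotient and the constraint are invariant under $u\mapsto u(\lambda\,\cdot)$. As in [LLZ], this gives
$$A_{a,b}=\sup_{0<\theta<1}(1-\theta^{a/p})^{p\sigma/b}\,\Sigma(\theta).\tag{6.1}$$

**Proof of Theorem 1.** By dilation, the left side of (1.1) equals
$$\mathcal M(\varepsilon):=\varepsilon^\sigma\Sigma(1-\varepsilon)=\sup\{F(u):\|Du\|_p^p\le1-\varepsilon,\ \|u\|_p^p=\varepsilon\}.$$
In Proposition 5, the function $r\mapsto\|u_r\|_p^p$ is continuous, positive and at most $C/L$. It therefore takes every small positive value. So for each $\rho\in\mathcal P$ and all small $\varepsilon$,
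$$\mathcal M(\varepsilon)\ge e^{\gamma\mathcal R+J(\rho)}+c_\rho\,\varepsilon^{j_0/(p-1)}.$$
On the other hand, $\mathcal M$ is bounded, and Proposition 6 gives $\bar\rho\in\mathcal P$ with $\limsup_{\varepsilon\to0}\mathcal M(\varepsilon)\le e^{\gamma\mathcal R+J(\bar\rho)}$. Hence $\bar\rho$ maximizes $J$, the limit exists and equals $\Lambda$, and (1.1) holds.

Now let $p=2$ and $\beta=0$, so that $\kappa=|S^{N-1}|/(2\pi)^N$. Then $\|\varrho\|_*^2=\iint G(x-y)\varrho(x)\varrho(y)$, where $G$ has symbol $(1+|\xi|^N)^{-1}$. This symbol differs from the Bessel symbol of order $N$ by an integrable function. So $G$ is bounded away from the origin, and
$$G(x)=\kappa\big(\log(1/|x|)+c_N\big)+o(1)\qquad(x\to0).$$
To find $c_N$, test $G$ against the Gaussian with Fourier transform $e^{-r^2|\xi|^2}$. On the Fourier side the result is $\kappa(\log(1/r)-\gamma_E/2)+o(1)$. The mean of $\log|x|$ under this Gaussian is $\log(2r)+\psi(N/2)/2$, where $\psi=\Gamma'/\Gamma$. Thus $c_N=\log2+(\psi(N/2)-\gamma_E)/2$, and
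$$\gamma\mathcal R+J(\rho)=Nc_N+\Big[N\iint\log\frac1{|x-y|}\,\rho(x)\rho(y)-\int\rho\log\rho\Big].$$
By the sharp logarithmic Hardy–Littlewood–Sobolev inequality [CL, B2], the maximum of the bracket is
$$\log|S^N|-N\log2+\tfrac N2\big(\psi(N)-\psi(N/2)\big),$$
attained at $\rho=c(1+|x|^2)^{-N}\in\mathcal P$. This gives the stated value of $\Lambda$. ∎

## 7. Proof of Theorem 2

### Part (a)

We first exclude the two endpoints in (6.1).

As $\theta\to1$, Theorem 1 shows that the expression in (6.1) tends to $0$ if $b<p$, and to $(a/p)^\sigma\Lambda$ if $b=p$. For $a\le p$ we have $1-\theta^{a/p}\ge(a/p)(1-\theta)$. So by (1.1), $A_{a,b}$ strictly exceeds this limit.

For $\theta\to0$ we argue as in [I]. Comparing the power series of $F(u)$ and $F((2\theta)^{-1/p}u)$ gives
$$\Sigma(\theta)\le(2\theta)^{j_0/(p-1)-\sigma}\,\Sigma(1/2)\qquad(\theta\le1/2).$$
Thus $V:=\Sigma(0+)$ is zero unless $\beta=0$ and $p$ is an integer. In that case $V=\alpha_0^{p-1}/(p-1)!$ and $\Sigma(\theta)-V\asymp\theta^{1/(p-1)}$. The upper bound follows from the same comparison for the terms $j\ge p$, and the lower bound from multiples of a fixed function. Since $a>q$ means $a/p>1/(p-1)$, we get $A_{a,b}>V$ in all cases.

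Take a maximizing sequence with $\|Du_n\|_p^a+\|u_n\|_p^b=1$. By the above, we may assume $\|Du_n\|_p^p\to\theta\in(0,1)$. Put $\Sigma_*=A_{a,b}(1-\theta^{a/p})^{-p\sigma/b}$. Then $\Sigma_*>V$, and $\Sigma(\theta+)\le\Sigma_*$ by (6.1). It suffices to find $u\ne0$ with
$$\|Du\|_p^p\le\theta,\qquad F(u)\ge\Sigma_*\|u\|_p^{p\sigma},\tag{7.1}$$
since a dilate of $u$ is then a maximizer.

Dilate $u_n$ so that $\|u_n\|_p^p=\varepsilon:=(1-\theta)/2$. Then $F(u_n)\to\Sigma_*\varepsilon^\sigma$, and $\|u_n\|\le1$ for large $n$. By (2.9) the sequence is not peaked, so (2.10) holds.

*Case $\beta>0$.* Let $u$ be a weak and almost everywhere subsequential limit. The set $\{|u_n|\le T,\ |x|>R\}$ contributes at most $C_TR^{-\beta}$ to $F(u_n)$. With (2.10), this gives $F(u_n)\to F(u)$, and (7.1) follows.

*Case $\beta=0$.* There is $\tau>0$ such that $|\{|u_n|>\tau\}|\ge c>0$ along a subsequence. Otherwise (2.10) would give $\limsup F(u_n)\le V\varepsilon$. Rescaling (2.1) gives $\|u_n-\eta_{0,t}*u_n\|_p\le Ct^s$. So $\|\eta_{0,t}*u_n\|_\infty\ge\tau/2$ for a fixed small $t$. After translations, a subsequence therefore converges weakly and almost everywhere to some $u\ne0$.

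Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is a cutoff between $B_1$ and $B_2$. The norm of the commutator $[D,\chi_R]:H^{s,p}\to L^p$ tends to zero as $R\to\infty$. To see this, split $D$ into convolution with $D\eta\in L^1$ and a multiplier $m$ that is a smooth symbol of order $s$. The first commutator has norm at most $\int|D\eta(z)|\min(1,C|z|/R)\,dz$. The second equals
$$(2\pi)^{-N}\int\hat\chi(\zeta)e^{ix\cdot\zeta/R}\big(m(-i\nabla+\zeta/R)-m(-i\nabla)\big)\,d\zeta,$$
and has norm $O(1/R)$ by Mikhlin's theorem.

We have $F(u_n)\le\int_{B_{2R}}\phi(\gamma|u_n|^q)+F((1-\chi_R)u_n)$. Letting $n\to\infty$ and using $\Sigma(\theta+)\le\Sigma_*$ gives
$$\Sigma_*\varepsilon\le F(u)+(\Sigma_*+o_R(1))\Big(\varepsilon-\int_{B_R}|u|^p\Big).$$
Letting $R\to\infty$ proves (7.1). ∎

### Part (b)

In this proof all constants $C,c$ are independent of $N$. We have $\alpha_0=(2\pi)^N/|B_1|$, and $A_{2,2}\ge V=\alpha_0$ by (6.1). It suffices to show that $F(u)<\alpha_0$ whenever $\|u\|=1$. Put $\theta=\|Du\|_2^2>0$.

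Use the Fourier transform with kernel $e^{-2\pi ix\cdot\xi}$. The sharp Hausdorff–Young inequality [B1] states that
$$\|f\|_4^4\le b_N\|\hat f\|_{4/3}^4,\qquad b_N=(16/27)^{N/2}.$$
Hölder's inequality with the weight $\theta+|2\pi\xi|^N$ then gives $\alpha_0^2\|u\|_4^4\le4b_N\alpha_0\theta$.

The map $t(\xi)=\log(1+|2\pi\xi|^N)$ pushes Lebesgue measure forward to $\alpha_0^{-1}e^t\,dt$. It pushes $e^{t(\xi)}|\hat u|^2d\xi$ forward to a probability measure $\varphi(t)^2dt$ on $(0,\infty)$, with $\varphi\geq0$. Set
$$v(t)=\int_0^t\varphi,\qquad m(t)=\int_t^\infty\varphi^2 .$$
Split $u=u_-+u_+$ into the frequencies with $t(\xi)<t$ and those with $t(\xi)\ge t$. The Cauchy–Schwarz, Hausdorff–Young and Hölder inequalities give
$$\sqrt{\alpha_0}\,\|u_-\|_\infty\le v(t),\qquad\alpha_0^2\|u_+\|_4^4\le b_N\alpha_0e^{-t}m(t)^2 .$$
By the layer-cake formula and Chebyshev's inequality,
$$F(u)-\alpha_0(1-\theta)\le C\alpha_0^2\|u\|_4^4+\int_1^\infty e^{t+1}|\{\alpha_0u^2>t+1\}|\,dt\le Cb_N\alpha_0(\theta+I),$$
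where
$$I=\int_1^\infty\frac{m(t)^2}{(\sqrt{t+1}-v(t))^4}\,dt .$$

We claim that $I\le C\theta$. For $t\ge1$ we have $m(t)\le2\theta$ and $v(t)\le1+\sqrt{2\theta t}$. If $\theta\le1/50$, the denominator is at least $c(t+1)^2$, so $I\le C\theta^2$.

It remains to show that $I\le C$ for all $\theta$. Let $\lambda(t)=t+1-\sqrt{t+1}\,v(t)$. Then
$$\int_0^t\big(\sqrt{t+1}\,\varphi(t')-1\big)^2dt'+(t+1)m(t)=2\lambda(t)-1 .$$
So $\lambda\ge1/2$, and the integrand of $I$ is at most $4\lambda^{-2}$. If $t_1<t_2$ and $\lambda(t_1),\lambda(t_2)\le A$, this identity and the triangle inequality in $L^2(t_1,t_2)$ give
$$t_2-t_1\le\big(\sqrt{2A}+\sqrt{(t_2+1)m(t_1)}\big)^2\le8A\,\frac{t_2+1}{t_1+1}.$$
Thus $t_1\ge16A$ forces $t_2-t_1\le16A$. Hence $|\{\lambda\le A\}|\le32A$, and $I\le C$. This proves the claim.

We conclude that $F(u)\le\alpha_0(1-\theta+Cb_N\theta)$. This is less than $\alpha_0$ as soon as $Cb_N<1$. ∎
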